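\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\oo}{\mathfrak o}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\LL}{\mathscr L_N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hn}{\widehat\nu}
\newcommand{\ut}{\underline t}
\newcommand{\ot}{\overline t}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Ent}{\operatorname{Ent}}

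\begin{document}
\title[Curie--Weiss--Potts model in an external field]{Energy Landscape and Metastability of the Curie--Weiss--Potts Model in an Arbitrary External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the energy landscape of the Curie--Weiss--Potts model for every number $q\ge3$ of spins, every temperature and every external field $h\in\mathbb R^q$. There are at most $q+1$ local minima. These minima and the saddle gates of the metastable wells are governed by at most $2q+1$ critical temperatures. We identify all gates, communication heights and depths. This extends the analysis of J.~Lee, who treated $h=0$, and that of K\"ulske and Mei{\ss}ner, who treated the local minima for $q=3$. No numerical computation is needed. For the Glauber dynamics we deduce the Markov chain model reduction on every metastable time scale and the mixing profile, with no exceptional parameters. We also prove the Eyring--Kramers formula outside at most two temperatures per well, and at all temperatures for almost every field.
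\end{abstract}
\maketitle

\section{Introduction}

The Curie--Weiss--Potts model is the ferromagnet with $q\ge3$ spin values on a complete graph. For a large graph, both its equilibrium and its slow dynamics are controlled by a potential $F_\beta$ on the simplex of spin proportions. Equilibrium depends on the global minima of $F_\beta$. Metastability also depends on the local minima and on the lowest saddles between them. This article describes these objects in the presence of a general external field.

\subsubsection*{The model without external field}
The global minima were found by Ellis and Wang \cite{EW}; see also \cite{CET}. The onset of slow mixing was located in \cite{Cuff}. The saddle structure and the metastable behavior were obtained by Landim and Seo \cite{LS16} for $q=3$ and by Lee \cite{Lee} for all $q$. Lee showed that there are three critical temperatures if $q\le4$ and four if $q\ge5$. That proof uses the permutation symmetry throughout, and checks one inequality numerically for $5\le q\le6500$. Kim and Lee \cite{KL} recently derived sharp mixing time asymptotics from it. The dynamical results of \cite{LS16,Lee,KL} leave out the inverse temperature $\beta=q$ when $q\le4$.

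\subsubsection*{The model with external field}
Global minima in a field were studied in \cite{Wang,BCC,GRW}, mainly for fields acting on one spin value. For $q=3$, K\"ulske and Mei{\ss}ner \cite{KM} described the bifurcations of local minima for all fields and found at most four of them. Also for $q=3$, the article \cite{LS16} treats the dynamics for small fields and for fields along a spin direction, and points to the lack of explicit critical points as the obstacle to going further. For general $q$, sharp hitting time estimates are known under assumptions on the landscape \cite{Slowik}. We know of no earlier description of the landscape for $q\ge4$ and general $h$.

\subsubsection*{Main contribution of the article}
We remove the hypothesis $h=0$ from the main theorems of \cite{Lee} and put no condition in its place. The picture is as follows.
\begin{itemize}
\item The ordered minimum of spin $k$ appears at a temperature $\beta_1^k$, and the spins appear in decreasing order of their fields. There is at most one further local minimum, the disordered one. It loses its global minimality at $\beta_2$ and disappears at $\beta_4$.
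\item Up to symmetry, the well of a spin $k\ge2$ has just two candidate gates. They exchange roles exactly once, at a temperature $\beta_3^k$.
\item Every exit from a well leads to the disordered minimum or to a spin of maximal field, and we determine which.
\end{itemize}
There are three ingredients. A convexity inequality for the two real branches of the Lambert function (Lemma \ref{l:key}) bounds the number of turning points on the relevant curves of critical points. A Lagrangian compares the heights of critical points without computing them. Invariant cones of the mean-field flow locate the process after it has crossed a gate.

\subsubsection*{Other studies and methods}
Our probabilistic tools come from the potential-theoretic approach \cite{BEGK,BdH}, and the notion of model reduction is that of \cite{BL,LS18}. Testing the generator on a Gaussian profile near a saddle is an idea taken from \cite{LS18,LeeSeo}. We include the proofs, because our potentials need not be Morse functions. For the mean-field Potts model with random couplings we refer to \cite{DLPS}.

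\section{Model}

\subsection{Curie--Weiss--Potts Model and Glauber Dynamics}
Fix $q\ge3$, $S=\{1,\dots,q\}$, $h\in\mathbb R^q$ and $\beta>0$. The Gibbs measure $\mu_N^\beta$ on $S^N$ is proportional to $e^{-\beta\mathbb H_N}$, where
\[
\mathbb H_N(\sigma)=-\frac1{2N}\sum_{u,v=1}^N\mathbf 1(\sigma_u=\sigma_v)-\sum_{v=1}^Nh_{\sigma_v}.
\]
After relabeling the spins, $h_1\ge\dots\ge h_q$. We write
\[
\delta_k=h_1-h_k,\qquad S_\star=\{k\in S:\delta_k=0\}.
\]
As in \cite{Lee}, the Glauber dynamics $\sigma(\cdot)$ moves from $\sigma$ to any $\sigma'$ differing from it at one site at rate $N^{-1}\exp\{-\frac\beta2[\mathbb H_N(\sigma')-\mathbb H_N(\sigma)]\}$.

\subsection{Empirical Magnetization}
Let $\Xi=\{x\in[0,1]^q:\sum_jx_j=1\}$ and $\Xi_N=\Xi\cap N^{-1}\mathbb Z^q$. The vector $r_N(t)$ of spin proportions of $\sigma(t)$ is a Markov chain on $\Xi_N$, whose generator we call $\LL$. For $i\ne j$ it jumps from $x$ to $x+(e_j-e_i)/N$ at rate
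\begin{equation}\label{e:rates}
e^{\beta/(2N)}\,x_i\xi_i/\xi_j,\qquad\text{where }\ \xi_j=\xi_j(x)=e^{-\beta(x_j+h_j)/2}.
\end{equation}
It is reversible for the image of $\mu_N^\beta$. Define the potential
\[
F(x)=F_\beta(x)=-\frac12|x|^2-h\cdot x+\frac1\beta\Ent(x),\qquad \Ent(x)=\sum_jx_j\log x_j .
\]
By Stirling's formula, a constant multiple $\hn$ of this image measure satisfies
\begin{equation}\label{e:stirling}
\hn(x)=[1+o(1)]\Big(\frac\beta{2\pi N}\Big)^{(q-1)/2}\frac{e^{-N\beta F(x)}}{\sqrt{x_1\cdots x_q}}
\end{equation}
locally uniformly in the interior of $\Xi$, and $N^{-C}\le\hn e^{N\beta F}\le N^C$ on $\Xi_N$. Here and below, $c$ and $C$ are positive constants independent of $N$. Hessians on $\Xi$ are taken in the coordinates $x_1,\dots,x_{q-1}$, in which $e_q=0$.

\section{Main Result for Energy Landscape}

\subsection{Critical Points of $F_\beta$}
Let $\phi(y)=y-1-\log y$. For $s\ge0$, let $y_-(s)\le1\le y_+(s)$ be the solutions of $\phi(y)=s$. For $t\ge0$ and $A\subset S$, put
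\[
x_j^\pm(t)=\beta^{-1}y_\pm\big(\beta(t+\delta_j)\big),\qquad
\bc_A(t)_j=\begin{cases}x_j^+(t)&j\in A,\\ x_j^-(t)&j\notin A,\end{cases}\qquad M_A(t)=\sum_j\bc_A(t)_j .
\]
We abbreviate the subscripts $\{k\}$ and $\{1,k\}$ to $k$ and $1k$; in the latter, always $k\ge2$. Note that $\bc_{A\cup\{1\}}(0)=\bc_A(0)$.

By Lemma \ref{l:crit} below, the critical points of $F$ are the points $\bc_A(t)$ with $M_A(t)=1$, and $M_A(t)$ decreases strictly in $\beta$ from $\infty$ to $\sum_{j\in A}(t+\delta_j)$. If this last sum is less than $1$, let $g_A(t)$ be the value of $\beta$ for which $M_A(t)=1$. Otherwise let $g_A(t)=\infty$. Thus
\begin{equation}\label{e:sign}
M_A(t)-1\ \text{ has the sign of }\ g_A(t)-\beta .
\end{equation}
The function $g_\emptyset$ decreases strictly from $g_1(0)$ to $0$. The other functions that matter have the following shape.

\begin{prop}\label{p:shape}
Let $\delta_k<1$, and let $A=\{k\}$ or $A=\{1,k\}$. On the interior of the interval where $g_A$ is finite, one of the following holds.
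\begin{enumerate}
\item[(i)] $g_A'>0$, except possibly at one point. In this case we put $a_A=b_A=0$.
\item[(ii)] There are $0\le a_A<b_A$ such that $g_A'<0$ on $(a_A,b_A)$ and $g_A'>0$ outside $[a_A,b_A]$.
\end{enumerate}
If $A=\{k\}$ and $S_\star\ne\{k\}$, then $a_A=0$ and the exceptional point in {\rm(i)} does not occur.
\end{prop}

\subsection{Critical Temperatures}
Define
\[
\beta_1^k=g_k(b_k)\quad(\beta_1^k=\infty\text{ if }\delta_k\ge1),\qquad \beta_4=g_1(a_1).
\]
By Proposition \ref{p:shape}, each line of the following table specifies exactly one critical point, depending continuously on $\beta$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
point & form & range of $\beta$\\ \hline
$\bp$ & $\bc_\emptyset(t)$, or $\bc_1(t)$ with $t\le a_1$ & $\beta\le\beta_4$\\
$\bu^k$, $k\ge1$ & $\bc_k(t)$ with $t\ge b_k$ & $\beta\ge\beta_1^k$\\
$\bv^1$ & $\bc_1(t)$ with $a_1\le t\le b_1$ & $\beta_1^1\le\beta\le\beta_4$\\
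$\bv^k$, $k\ge2$ & $\bc_k(t)$ with $t\le b_k$, or $\bc_{1k}(t)$ with $t\le a_{1k}$ & $\beta_1^k\le\beta\le g_{1k}(a_{1k})$\\
$\bw^k$, $k\ge2$ & $\bc_{1k}(t)$ with $t\ge b_{1k}$ & $\beta\ge g_{1k}(b_{1k})$\\ \hline
\end{tabular}
\end{center}

\begin{thm}\label{t:min}
For all $q\ge3$ and $h\in\mathbb R^q$, the following hold.
\begin{enumerate}
\item $\beta_1^1\le\beta_1^2\le\dots\le\beta_1^q$ and $\beta_1^1\le\beta_4<\infty$.
\item The set of local minima of $F$ is
\[
\begin{cases}
\{\bp\}&\text{if }\beta\le\beta_1^1,\\
\{\bp\}\cup\{\bu^k:\beta_1^k<\beta\}&\text{if }\beta_1^1<\beta<\beta_4,\\
\{\bu^k:\beta_1^k<\beta\}&\text{otherwise}.
\end{cases}
\]
In particular, there are at most $q+1$ of them. If there are at least two, all are nondegenerate.
\item There is $\beta_2\in[\beta_1^1,\beta_4]$, lying in $(\beta_1^1,\beta_4)$ if $\beta_1^1<\beta_4$, such that the set of global minima is $\{\bp\}$ for $\beta<\beta_2$, is $\{\bu^k:k\in S_\star\}$ for $\beta>\beta_2$, and is the union of the two for $\beta=\beta_2$.
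\end{enumerate}
\end{thm}

If $\beta_1^1=\beta_4$, then $\bp$ turns continuously into $\bu^1$ at this temperature.

\subsection{Stable and Metastable Sets}
Write $\bu^\oo=\bp$, and let $\cI\subset S\cup\{\oo\}$ index the local minima. Whenever wells or dynamics are discussed, we assume $|\cI|\ge2$. Then $\beta>\beta_1^1$, and $\oo\in\cI$ exactly when $\beta<\beta_4$.

Let $\mathfrak H(x,y)$ be the infimum of $\max F$ over continuous paths from $x$ to $y$. For $k\in\cI$, put
\[
H_k=\min_{l\in\cI\setminus\{k\}}\mathfrak H(\bu^k,\bu^l),\qquad\theta_k=\beta[H_k-F(\bu^k)].
\]
The \emph{well} $\cW_k$ is the component of $\{F<H_k\}$ containing $\bu^k$. The set $\Sigma_k$ of its \emph{gates} consists of the points of $\partial\cW_k$ that lie in the closure of another component of $\{F<H_k\}$. We write $[\bc]_k$ for the orbit of $\bc$ under permutations of the coordinates in $S_\star\setminus\{k\}$. We say that $x$ \emph{descends to} $y$ if $F$ decreases strictly along some path from $x$ to $y$.

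\begin{thm}\label{t:gates}
For all $q\ge3$ and $h\in\mathbb R^q$, the following hold.
\begin{enumerate}
\item If $\beta<\beta_4$, then $\Sigma_\oo=[\bv^1]_\oo$, and $\bv^1$ descends to $\bp$ and to $\bu^1$.
\item Let $k\ge2$ and $\delta_k<1$. There is $\beta_3^k\ge\beta_1^k$ such that, for $\beta>\beta_1^k$,
\[
\Sigma_k=\begin{cases}[\bv^k]_k&\text{if }\beta<\beta_3^k,\\ [\bv^k]_k\cup[\bw^k]_k&\text{if }\beta=\beta_3^k,\\ [\bw^k]_k&\text{if }\beta>\beta_3^k.\end{cases}
\]
Both $\bv^k$ and $\bw^k$ descend to $\bu^k$. The point $\bw^k$ also descends to $\bu^1$. The point $\bv^k$ also descends to $\bp$ if $\beta<\beta_4$, and to $\bu^1$ otherwise. If $\beta_1^k<\beta_2$, then $\beta_2<\beta_3^k$.
\item For $k\in\cI\setminus\{1\}$, the only critical points in $\overline{\cW_k}$ are $\bu^k$ and the gates. If $|S_\star|\ge2$, then $\cW_1$ is the mirror image of $\cW_2$. If $S_\star=\{1\}$, then $\Sigma_1$ is the union of the sets $\Sigma_k$ with $k\ne1$ and $H_k=H_1$.
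\item For $k\in\cI\setminus\{1\}$, the gates of $\cW_k$ are nondegenerate of index one, except for at most two values of $\beta$, neither of them below $\beta_4$. For Lebesgue almost every $h$, there is no exceptional value.
\end{enumerate}
\end{thm}

Put $J(t)=\int_0^t(x_1^+-x_1^-)\,ds$.

\begin{thm}\label{t:depth}
For all $q\ge3$ and $h\in\mathbb R^q$, the following hold.
\begin{enumerate}
\item $\mathfrak H(\bu^k,\bu^l)=\max\{H_k,H_l\}$ for distinct $k,l\in\cI$.
\item For $k\in\cI\cap S$ with $k\ge2$,
\[
\theta_k=\beta\,\min_{t\ge0}\Big\{J(t)+\int_t^\infty\big(1-M_k(s)\big)_+\,ds\Big\}.
\]
\item For $k<l$ in $\cI\cap S$, we have $F(\bu^k)\le F(\bu^l)$, $H_k\le H_l$ and $\theta_k\ge\theta_l$. The first and last inequalities are strict if $h_k>h_l$. If $\beta<\beta_4$, then $\theta_1-\theta_\oo$ has the sign of $\beta-\beta_2$. Hence the deepest wells are exactly those of the global minima.
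\end{enumerate}
\end{thm}

\begin{rem}
For $h=0$, the temperatures $\beta_1^k$ and $\beta_3^k$ do not depend on $k$, and $\beta_4=q$. The function $g_{12}$ is increasing if $q\le4$ and starts by decreasing if $q\ge5$. Lemma \ref{l:beta3} then gives $\beta_3^k=q$ and $\beta_3^k<q$, respectively. This recovers the dichotomy of \cite{Lee} without numerics, and the depth inequality added in \cite{KL}. It also shows that the bound $q+1$ is attained.
\end{rem}

\section{Main Result for Metastability}

\subsection{Some Preliminaries}
Let $\mathbb A(x)=\sum_{i<j}\sqrt{x_ix_j}\,(e_j-e_i)(e_j-e_i)^\dagger$. At a nondegenerate gate $\bc$, let $-\mu(\bc)$ be the negative eigenvalue of $\mathbb A(\bc)\nabla^2F(\bc)$. Put
\[
\omega(\bc)=\frac{\mu(\bc)}{\sqrt{c_1\cdots c_q\,|\det\nabla^2F(\bc)|}},\qquad
\nu_k=\frac1{\beta\sqrt{u^k_1\cdots u^k_q\,\det\nabla^2F(\bu^k)}}.
\]
Let $\bu_N^k$ be a point of $\Xi_N$ nearest to $\bu^k$. Let $\tau_k$ be the hitting time of $\{\bu_N^l:l\ne k\}$ by $r_N(\cdot)$, and let $T_N^k=\EE_{\bu_N^k}[\tau_k]$.

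We call $k\in\cI$ \emph{admissible} unless $\bu^k$ is the only global minimum. For admissible $k$, define a probability $\pi(k,\cdot)$ on $\cI$ by
\[
\pi(k,\oo)=\begin{cases}\omega(\bv^k)\big/\sum_{\bc\in\Sigma_k}\omega(\bc)&\text{if }k\in S,\ \beta<\beta_4\text{ and }\bv^k\in\Sigma_k,\\0&\text{otherwise},\end{cases}
\]
and by spreading the remaining mass uniformly over $S_\star\setminus\{k\}$. If $S_\star=\{k\}$, no mass remains, since then $\beta\le\beta_2$ and $\Sigma_1=\{\bv^1\}$.

\subsection{Eyring--Kramers Formula}
\begin{thm}\label{t:EK}
Let $k$ be admissible, and start the process at $\bu_N^k$.
\begin{enumerate}
\item The pair formed by $\tau_k/T_N^k$ and the index of $r_N(\tau_k)$ converges in law to the product of the mean-one exponential law and $\pi(k,\cdot)$.
\item $N^{-C}\le T_N^ke^{-N\theta_k}\le N^C$.
\item If the gates of $\cW_k$ are nondegenerate, then
\[
T_N^k=[1+o(1)]\,\frac{\nu_k}{\sum_{\bc\in\Sigma_k}\omega(\bc)}\,2\pi Ne^{N\theta_k}.
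\]
\end{enumerate}
\end{thm}

\begin{rem}
At the exceptional temperatures of Theorem \ref{t:gates}(4), we do not compute the prefactor beyond the bound in (2). All other statements of this section hold there as well.
\end{rem}

\subsection{Markov Chain Model Reduction}
Fix an admissible $k$, and let $\cI_k=\{l\in\cI:\theta_l\ge\theta_k\}$. We define a Markov chain $\mathbf Y^k$ on $\cI_k$. States with $\theta_l>\theta_k$ are absorbing. From a state with $\theta_l=\theta_k$, the chain jumps at rate $\lim_NT_N^k/T_N^l$ to the first point of $\cI_k$ visited by the discrete chain with kernel $\pi$ after it leaves $l$. This limit is $1$ if $l=k$ or $h_l=h_k$. Otherwise $\oo\in\{k,l\}$, so $\beta<\beta_4$ and the limit is given by Theorem \ref{t:EK}(3).

Fix $0<\eta<\min_l\theta_l/\beta$, and let $\cE_N^l=\{x\in\cW_l\cap\Xi_N:F(x)<H_l-\eta\}$. Let $\mathbf X_N(t)=l$ if $r_N(t)\in\cE_N^l$, and give $\mathbf X_N(t)$ a dummy value if there is no such $l$.

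\begin{thm}\label{t:red}
Let $k$ be admissible, $l\in\cI_k$ and $r_N(0)\in\cE_N^l$. Then the finite-dimensional marginals of $\mathbf X_N(\,\cdot\,T_N^k)$ converge to those of $\mathbf Y^k$ started at $l$.
\end{thm}

\begin{cor}\label{c:mix}
Let $k$ maximize $\theta_k$ among admissible indices. Let $\varpi$ be the probability on the indices of global minima that is proportional to $\nu_l$. For every $t>0$,
\[
\lim_{N\to\infty}\max_{\sigma\in S^N}\big\|\PP_\sigma[\sigma(tT_N^k)\in\cdot\,]-\mu_N^\beta\big\|_{\rm TV}=\max_{l\in\cI_k}\big\|\PP_l[\mathbf Y^k(t)\in\cdot\,]-\varpi\big\|_{\rm TV}.
\]
\end{cor}

\section{Preliminary Analysis on Potential and Generator}

\subsection{A Lagrangian}
From $y_\pm'=y_\pm/(y_\pm-1)$ we see that $y_+'>1$, that $y_-'<0$, and that both functions $p=y_\pm'$ solve
\begin{equation}\label{e:ode}
p'=-p(p-1)^2 .
\end{equation}
So $y_+$ is concave and $y_-$ is convex, and $y_+-y_-$ is increasing and concave. Therefore
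\begin{equation}\label{e:compare}
M_k\le M_l\quad\text{and}\quad M_k'\ge M_l'\qquad\text{for }k<l,
\end{equation}
with strict inequalities if $\delta_k<\delta_l$.

Extend $F$ to $[0,\infty)^q$ by its formula, and let
\[
F^t(x)=F(x)+(t+h_1+\beta^{-1}\log\beta)\Big(\sum_jx_j-1\Big).
\]
This function agrees with $F$ on $\Xi$, is a sum of functions of one variable, and satisfies
\begin{equation}\label{e:partial}
\partial_jF^t(x)=t+\delta_j-\beta^{-1}\phi(\beta x_j).
\end{equation}
This derivative is positive on $(x_j^-(t),x_j^+(t))$ and negative outside the closure of that interval. Put $\Psi_A(t)=F^t(\bc_A(t))$, which equals $F(\bc_A(t))$ when $M_A(t)=1$. By \eqref{e:partial},
\begin{equation}\label{e:Psi}
\Psi_A'=M_A-1,\qquad\Psi_A(t)=\Psi_\emptyset(t)+\sum_{j\in A}J(t+\delta_j).
\end{equation}

\begin{lem}\label{l:crit}
\begin{enumerate}
\item The critical points of $F$ are the points $\bc_A(t)$ with $M_A(t)=1$.
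\item $M_A(t)$ has a negative derivative in $\beta$, and decreases from $\infty$ to $\sum_{j\in A}(t+\delta_j)$.
\item If $t>0$ and $M_A'(t)\ne0$, the critical point $\bc_A(t)$ is nondegenerate. Its index is $|A|-1$ if $M_A'(t)>0$ and $|A|$ if $M_A'(t)<0$. If $t=0$ and $S_\star=\{1\}$, it is nondegenerate of index $|A\setminus\{1\}|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A point of $\Xi$ is critical exactly when $\nabla F^t=0$ there for some $t$. Taking $j=1$ in \eqref{e:partial} gives $t\ge0$.

(2) The derivative of $x_j^\pm(t)$ in $\beta$ is $\beta^{-2}[sy_\pm'(s)-y_\pm(s)]$, where $s=\beta(t+\delta_j)$. This is negative, since $y_-$ decreases and $y_+$ is concave with $y_+(0)=1$. The limits follow from $y_+(s)\sim s$ and $y_-\le1$.

(3) The Hessian is the restriction to $\{\sum z_j=0\}$ of $Q(z)=\sum_j((\beta c_j)^{-1}-1)z_j^2$. For $t>0$ we have $Q(z)=-\sum_jz_j^2/p_j$, where $p=\bc_A'(t)$. This form has $|A|$ negative squares, the hyperplane is $Q$-orthogonal to $p$, and $Q(p)=-M_A'(t)$. For $t=0$ the coefficient of $z_1^2$ vanishes, and $z_2,\dots,z_q$ are free coordinates.
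\end{proof}

\subsection{Descending Paths}
Let $\gamma_k(t)$ be the point with coordinates $x_j^-(t)$ for $j\ne k$ and with coordinate sum $1$. Its $k$-th coordinate increases with $t$, and equals both $x_k^-(t)+1-M_\emptyset(t)$ and $x_k^+(t)+1-M_k(t)$. Thus \eqref{e:partial} gives two ways of going down.
\begin{itemize}
\item[(D1)] Where $M_\emptyset(t)<1$, the derivative of $F(\gamma_k(t))$ has the sign of $M_k(t)-1$.
\item[(D2)] If $x_i^-(t)<x_i\le x_i^+(t)$ and $x_k\ge x_k^+(t)$, then moving mass from $x_i$ to $x_k$ until $x_i=x_i^-(t)$ strictly decreases $F$.
\end{itemize}

\subsection{The Mean-field Flow}
The drift associated with \eqref{e:rates} is the smooth vector field
\begin{equation}\label{e:drift}
V_j(x)=\xi_j^{-1}\sum_ix_i\xi_i-x_j\xi_j\sum_i\xi_i^{-1}.
\end{equation}
It satisfies $V_j>0$ where $x_j=0$. In the interior of $\Xi$,
\begin{equation}\label{e:sinh}
V=\sum_{i<j}2\sqrt{x_ix_j}\,\sinh\Big(\frac\beta2(\partial_iF-\partial_jF)\Big)(e_j-e_i).
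\end{equation}
Hence its flow $\Theta_s$ preserves $\Xi$, its fixed points are the critical points of $F$, and $F$ decreases strictly along all other orbits. In particular, local minima are critical points. So are gates, since the flow maps a noncritical boundary point of a component of $\{F<H\}$ into that component.

\begin{lem}\label{l:contact}
Let $\bu$ be a nondegenerate local minimum that is not the only critical point. There is $H^*>F(\bu)$ such that the component $W$ of $\{F<H^*\}$ containing $\bu$ contains no other critical point, while $\partial W$ contains one. Moreover, the noncritical points of $\partial W$ are interior points of $\overline W$ relative to $\{F\le H^*\}$.
\end{lem}

\begin{proof}
Let $W_H$ be the component of $\{F<H\}$ containing $\bu$. Let $H^*$ be the supremum of those $H$ for which $W_H$ contains no other critical point. Then $W=\bigcup_{H<H^*}W_H$ contains no other critical point, so it lies in the open basin of attraction $B$ of $\bu$. Following orbits, we find that $B\cap\{F\le H^*\}\subset\overline W$, and that noncritical points of $\overline W$ lie in $B$. This proves the last claim.

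The set $K=\bigcap_{H>H^*}\overline{W_H}$ is compact and connected, lies in $\{F\le H^*\}$, and contains a critical point other than $\bu$. So some $z\in K\setminus B$ is a limit of points of $K\cap B$. Then $z\in\overline W\setminus B$, and $z$ is critical.
\end{proof}

\section{Investigation of Critical Points and Temperatures}

\subsection{Shape of the Curves}
For $0=\alpha_1\le\alpha_2\le\dots\le\alpha_q$ and $s>0$, let
\[
\Upsilon_A(s;\alpha)=\sum_{j\in A}y_+'(s+\alpha_j)+\sum_{j\notin A}y_-'(s+\alpha_j),
\]
so that $M_A'(t)=\Upsilon_A(\beta t;\beta\delta)$. The next lemma is proved in Section \ref{s:key}.

\begin{lem}\label{l:key}
Let $R(s)=e^s\Upsilon_A(s;\alpha)$.
\begin{enumerate}
\item If $A=\{k\}$ and $\alpha_i\le\alpha_k$ for some $i\ne k$, then $R'>0$.
\item If $A=\{1\}$ or $A=\{1,k\}$, then $R''(s)>0$ whenever $R'(s)=0$.
\end{enumerate}
\end{lem}

By \eqref{e:ode}, the derivative of $\sqrt s\,y_\pm'(s)$ equals
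\[
\frac{y_\pm'}{2\sqrt s}\Big(1-\frac{2\phi(y_\pm)}{(y_\pm-1)^2}\Big).
\]
It is positive for both signs, because $2\phi(y)-(y-1)^2$ has the sign of $1-y$. Consequently,
\begin{equation}\label{e:scale}
r\mapsto\sqrt r\,\Upsilon_A(rs;r\alpha)\ \text{ is strictly increasing.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:shape}]
By Lemma \ref{l:crit}(2), $g_A'(t)$ has the sign of $M_A'(t)$ computed at $\beta=g_A(t)$. At a zero of $g_A'$, the same holds for $g_A''$ and $M_A''$. We claim that
\begin{equation}\label{e:beyond}
\text{if }M_A(t_0)=1\text{ and }M_A'>0\text{ on }(t_0,\infty)\text{ for some }\beta,\text{ then }g_A'>0\text{ beyond }t_0 .
\end{equation}
Indeed, for $t>t_0$ we have $M_A(t)>1$, so $g_A(t)>\beta$. By \eqref{e:scale}, $M_A'(t)$ stays positive when $\beta$ is raised to $g_A(t)$.

Now suppose that $g_A'(t_0)=0\le g_A''(t_0)$, and take $\beta=g_A(t_0)$. Then $R=0\le R'$ at $\beta t_0$. By Lemma \ref{l:key}, $R>0$ afterwards, so \eqref{e:beyond} applies. Thus every zero of $g_A'$ except the last is a nondegenerate local maximum of $g_A$. There are therefore at most two zeros. As $g_A\to\infty$ at the end of its interval of finiteness, we get (i) or (ii). If $A=\{k\}$ and $S_\star\neq\{k\}$, Lemma \ref{l:key}(1) gives $g_A''>0$ at every zero, which proves the last claim.
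\end{proof}

\subsection{Classification of Local Minima}
For $\beta\ge\beta_1^k$, write $\bu^k=\bc_k(\ot_k)$, and let $I_k=[\ut_k,\ot_k]$ be the component of $\{t\ge0:M_k(t)\le1\}$ containing $\ot_k$. For $\beta<\beta_1^k$, let $I_k=\emptyset$. By \eqref{e:sign} and Proposition \ref{p:shape}, we have the following.
\begin{itemize}
\item For $k\ge2$, $I_k$ is the whole set $\{M_k\le1\}$.
\item If $\ut_k>0$, then $\bv^k=\bc_k(\ut_k)$.
\item $\ut_1>0$ exactly when $\beta<\beta_4$.
\end{itemize}
Since $M_k\le M_A$ for $k\in A$, a critical point $\bc_A(t)$ has $t\in I_k$ for every $k\in A\setminus\{1\}$.

\begin{lem}\label{l:nest}
We have $I_1\supset I_2\supset\dots\supset I_q$. If $\beta>\beta_1^2$, then $M_1'(\ot_1)>0$.
\end{lem}

\begin{proof}
By \eqref{e:compare}, only $I_1\supset I_2$ needs a proof. Let $I_2\ne\emptyset$. By Lemma \ref{l:key}(1), $M_2'$ can change sign only from negative to positive. So $M_2'>0$ on $(\ot_2,\infty)$, and also at $\ot_2$ if $\beta>\beta_1^2$. By \eqref{e:compare}, the same is true of $M_1'$, and $M_1\le1$ on $I_2$. Let $t^*$ be the zero of $M_1-1$ in $[\ot_2,\infty)$. Then \eqref{e:beyond} gives $t^*\ge b_1$. Hence $t^*=\ot_1$ and $[\ut_2,t^*]\subset I_1$.
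\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min}(1) and (2)]
Part (1) follows from Lemma \ref{l:nest} and the definitions.

If $\beta c_i\ge1$ and $\beta c_j>1$ with $i\ne j$, the Hessian is negative in the direction $e_i-e_j$. So a local minimum is $\bp$ or has the form $\bc_k(t)$ with $t>0$. Among the latter points, (D1) excludes $\bv^k$ for $k\ge2$, because $M_k>1$ to the left of $t$. This includes the case $\bv^k=\bu^k$ at $\beta=\beta_1^k$. If $\beta_1^1<\beta_4$, (D1) also excludes $\bv^1$: go to the left if $\beta<\beta_4$, and to the right if $\beta=\beta_4$, where $\bv^1=\bp$. Hence every local minimum is in the stated list.

If the list has one element, that element is the global minimum. Otherwise Lemma \ref{l:crit}(3), Proposition \ref{p:shape} and Lemma \ref{l:nest} show that all its elements are nondegenerate of index $0$. Here we use that $\bp=\bc_1(0)$ with $\beta<\beta_4$ forces $a_1>0$, and so $S_\star=\{1\}$.
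\end{proof}

\subsection{Order of Heights}
Along a differentiable branch of critical points,
\begin{equation}\label{e:env}
\frac d{d\beta}F_\beta(\bc(\beta))=-\beta^{-2}\Ent(\bc(\beta)).
\end{equation}
The branches in the table are differentiable outside finitely many values of $\beta$. Also, let $x\ne x'$ be interior points and $A\subset S$. Suppose that $x'\ge x$ on $A$, that $x'\le x$ off $A$, and that $\min_Ax\ge\max_{S\setminus A}x$. Then strict convexity gives
\begin{equation}\label{e:ent}
\Ent(x')-\Ent(x)>\sum_j(x_j'-x_j)\log x_j\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:min}(3)]
For $k<l$ in $\cI\cap S$ we have $\ot_l\in I_k$, so \eqref{e:Psi} gives
\begin{equation}\label{e:Forder}
F(\bu^l)=\Psi_l(\ot_l)\ge\Psi_k(\ot_l)\ge\Psi_k(\ot_k)=F(\bu^k),
\end{equation}
with strict inequality if $\delta_k<\delta_l$. It remains to compare $\bu^1$ with $\bp$ when $\beta_1^1<\beta_4$. By part (2), $F(\bu^1)-F(\bp)$ is positive at $\beta_1^1$ and negative at $\beta_4$. In between, the parameter $t$ of $\bp$ is less than $\ot_1$; for $\bp=\bc_\emptyset(t)$ this is because $M_\emptyset(\ot_1)<1$. So \eqref{e:ent} applies with $x=\bp$, $x'=\bu^1$ and $A=\{1\}$. By \eqref{e:env}, the difference decreases strictly. Its zero is $\beta_2$.
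\end{proof}

\begin{lem}\label{l:beta3}
Let $k\ge2$, $\delta_k<1$, $a=a_{1k}$ and $b=b_{1k}$. If $a<b$, there is $\beta_3^k\in(g_{1k}(b),g_{1k}(a))$ such that $F(\bv^k)-F(\bw^k)$ has the sign of $\beta-\beta_3^k$ on $[g_{1k}(b),g_{1k}(a)]$.
\end{lem}

If $a=b=0$, we put $\beta_3^k=g_{1k}(0)$; at this temperature $\bv^k=\bw^k$.

\begin{proof}
Both points exist on this interval, since $g_{1k}(b)>g_k(b)\ge\beta_1^k$. Their parameters satisfy $t_v<t_w$; for $\bv^k=\bc_k(\ut_k)$ this is because $M_k(t_w)<1$. By \eqref{e:ent} with $A=\{1,k\}$ and by \eqref{e:env}, $F(\bv^k)-F(\bw^k)$ increases strictly.

At $\beta=g_{1k}(b)$ we have $M_{1k}>1$ on $(t_v,t_w)$. So $F(\bw^k)=\Psi_{1k}(t_w)>\Psi_{1k}(t_v)\ge F(\bv^k)$. At $\beta=g_{1k}(a)$ we have $\bv^k=\bc_{1k}(a)$ and $M_{1k}<1$ on $(t_v,t_w)$. So $F(\bw^k)<F(\bv^k)$.
\end{proof}

\section{Characterization of Metastable Sets}

\subsection{Descents from the Candidate Gates}
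\begin{lem}\label{l:desc}
The descents stated in Theorem \ref{t:gates}(1) and (2) exist.
\end{lem}

\begin{proof}
By (D1), $\gamma_k(t)$ descends to $\bu^k$ for each $t\in[\ut_k,\ot_k)$ and $k\in S$. Consider a critical point $\bc_{1k}(t)$. It has $t\in I_k\subset I_1$ and $t<\ot_k$. By (D2), it equals or descends to each of $\gamma_k(t)$ and $\gamma_1(t)$. So it descends to $\bu^k$ and to $\bu^1$. If $\bv^k$ has this form, then $\ut_k=0$, so $\ut_1=0$ and $\beta\ge\beta_4$.

For $\bv^1$, follow $\gamma_1$ with $t$ decreasing from $\ut_1$ until $M_1(t)=1$ or $M_\emptyset(t)=1$. One of these occurs, because $M_1(0)=M_\emptyset(0)$. By (D1), this is a descent to $\bp$.

Finally, let $k\ge2$ and $\bv^k=\bc_k(\ut_k)$ with $\ut_k>0$. Follow $\gamma_k$ with $t$ decreasing; here $M_k>1$. If $M_\emptyset$ reaches $1$, we arrive at $\bp$. Otherwise we arrive at $\gamma_k(0)$, whose $k$-th coordinate lies in $(x_k^-(0),x_k^+(0))$. Then (D2) takes us to $\gamma_1(0)$, where $M_1(0)<1$. We follow $\gamma_1$ with $t$ increasing up to the first zero of $M_1-1$. This is $\bp$ if $\beta\le\beta_4$ and $\bu^1$ otherwise. If $\beta=\beta_4$, then $\bp$ in turn descends to $\bu^1$ along $\gamma_1$.
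\end{proof}

\subsection{The Lowest Critical Points}
For $k\ge2$ and $\beta\ge\beta_1^k$, put
\[
\widehat H_k=\min\Big\{\Psi_k(\ut_k),\ \min_{I_k}\Psi_{1k}\Big\}.
\]
Let $\mathcal C_k$ be the set of critical points that have $\beta c_k\ge1$ and are not local minima.

\begin{lem}\label{l:low}
We have $F\ge\widehat H_k$ on $\mathcal C_k$. Suppose that $\beta>\beta_1^k$. Then $\widehat H_k$ is the least height of those of $\bv^k,\bw^k$ that are defined. The points of $\mathcal C_k$ at this height form the set displayed in Theorem \ref{t:gates}(2). Moreover, $\widehat H_l>\widehat H_k$ if $\delta_l>\delta_k$ and $\beta\ge\beta_1^l$.
\end{lem}

\begin{proof}
A point of $\mathcal C_k$ can be written as $\bc_A(t)$ with $k\in A$ and $t\in I_k$. If $A=\{k\}$, then $t=\ut_k$ and the point is $\bv^k$. Otherwise \eqref{e:Psi} gives $\Psi_A(t)\ge\Psi_{1k}(t)$, with equality only if $\bc_A(t)\in[\bc_{1k}(t)]_k$. This proves the first claim.

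Let $\beta>\beta_1^k$. If $\ut_k>0$, then $\Psi_k(\ut_k)=F(\bv^k)<\Psi_{1k}(\ut_k)$. If $\ut_k=0$, then $\Psi_k(\ut_k)=\Psi_{1k}(0)$. Now take $t\in I_k$ with $\Psi_{1k}(t)=\widehat H_k$. Since $\Psi_{1k}'(\ot_k)>0$, either $t$ is interior to $I_k$ or $t=0$. In both cases $t$ is a local minimum of $\Psi_{1k}$ on $[0,\infty)$ and $M_{1k}(t)=1$. For $t=0$, the last equality uses $M_{1k}(0)=M_k(0)\le1$. Zeros of $M_{1k}-1$ in $(a_{1k},b_{1k})$ are strict local maxima of $\Psi_{1k}$. Hence $\bc_{1k}(t)$ is $\bv^k$ or $\bw^k$, and Lemma \ref{l:beta3} gives the next two claims.

Finally, $\Psi_{1l}>\Psi_{1k}$ on $I_l\subset I_k$. Since $\Psi_l$ increases on $[0,\ut_l]$, we also have $\Psi_l(\ut_l)\ge\Psi_l(\ut_k)>\Psi_k(\ut_k)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:gates}}
\emph{The well of $\bu^k$, $k\ge2$.} Take $W$ and $H^*$ from Lemma \ref{l:contact}. Then $\bu^k$ is the only minimizer of $F$ on $W$. Let $i\in S_\star\setminus\{k\}$. Exchanging $x_i$ and $x_k$ changes $F$ by $-\delta_k(x_k-x_i)$. Suppose that $W$ met $\{x_i=x_k\}$. Take a path in $W$ from $\bu^k$ to its first point on this hyperplane, and reflect it. This would give a second point of $W$ that is no higher than $\bu^k$. Hence $x_k>x_i$ on $W$.

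Let $\bc=\bc_A(t)$ be a critical point on $\partial W$. It is not a local minimum. If $\beta c_k\ge1$, then $\bc\in\mathcal C_k$. Otherwise $c_i\le c_k<1/\beta$ for all $i\in S_\star\setminus\{k\}$. This forces $t>0$, $\delta_k=0$ and $A\cap S_\star=\emptyset$. Also $A\ne\emptyset$, since $\bc$ is not a local minimum. So $\bc\in\mathcal C_l$ for some $l$ with $\delta_l>\delta_k$, and $F(\bc)>\widehat H_k$.

By Lemma \ref{l:low}, we conclude that $H^*\ge\widehat H_k$. By Lemma \ref{l:desc}, each point of $\mathcal C_k$ at height $\widehat H_k$ descends both to $\bu^k$ and to another local minimum. Therefore $H^*=\widehat H_k=H_k$ and $W=\cW_k$. These points are gates, and there are no other critical points on $\partial\cW_k$.

\emph{The well of $\bp$.} Let $\beta<\beta_4$ and $t=\ut_1$. By \eqref{e:partial}, the minimum of $F^t$ on the box $\{0\le x_j\le x_j^+(t)\text{ for all }j\}$ is $\Psi_\emptyset(t)$. Its minimum on the face $\{x_j=x_j^+(t)\}$ is $\Psi_j(t)$, and is attained only at $\bc_j(t)$. Now $\Psi_j(t)\ge\Psi_1(t)=F(\bv^1)$, with equality only for $j\in S_\star$. The point $\bp$ lies in the box and on none of these faces. By Lemma \ref{l:nest}, any other critical point is $\bc_A(t')$ with $A\ne\emptyset$ and $t'\ge t$, so it lies on a face or outside the box. Hence the closure of the component of $\{F<F(\bv^1)\}$ containing $\bp$ contains no critical point besides $\bp$ and points of $[\bv^1]_\oo$. With Lemma \ref{l:desc}, this proves (1).

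For $\beta<\beta_4$ and $k\in\cI\cap S$ with $k\ge2$, we also obtain
\begin{equation}\label{e:two}
\Psi_\emptyset(t)\le F(\bp)\ \text{ for }t\ge\ut_1,\qquad F(\bv^k)=\Psi_k(\ut_k)\ge\Psi_k(\ut_1)\ge H_\oo .
\end{equation}
The first bound holds because the box at level $t$ contains $\bp$. The last one is strict if $\delta_k>0$. Suppose now that $\beta_1^k<\beta\le\beta_2$ and that $\bw^k=\bc_{1k}(t)$ is defined. Then $t>\ut_k$ and $t\in I_1$, so
\[
F(\bw^k)=\Psi_1(t)+J(t+\delta_k)>F(\bu^1)+J(\ut_k+\delta_k)\ge\Psi_\emptyset(\ut_k)+J(\ut_k+\delta_k)=F(\bv^k).
\]
Thus $\bw^k$ is not a gate, and $\beta_3^k>\beta_2$. This completes (2).

\emph{The well of $\bu^1$.} The descents and \eqref{e:two} show that
\begin{equation}\label{e:star}
\mathfrak H(\bu^k,\bu^1)=H_k\quad\text{for all }k\in\cI\setminus\{1\},\qquad\text{so}\qquad H_1=\min_{k\ne1}H_k .
\end{equation}
The case $|S_\star|\ge2$ follows by symmetry, so let $S_\star=\{1\}$. Another component of $\{F<H_1\}$ whose closure meets $\overline{\cW_1}$ contains some $\bu^k$ with $H_k=H_1$, and therefore equals $\cW_k$. Conversely, if $H_k=H_1$, every gate of $\cW_k$ descends to $\bu^1$. Indeed, by \eqref{e:two}, a point $\bv^k$ with $k\ge2$ that descends to $\bp$ is higher than $H_\oo$. This completes (3).

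\emph{Degeneracy.} The gates of $\cW_\oo$ are nondegenerate of index one by Lemma \ref{l:crit}(3). Let $k\ge2$. By Lemma \ref{l:beta3}, a gate $\bc_{1k}(t)$ with $t>0$ has $t\notin[a_{1k},b_{1k}]$. So Lemma \ref{l:crit}(3) leaves only two possible exceptions:
\begin{itemize}
\item $t=0$ and $|S_\star|\ge2$;
\item $g_{1k}$ is increasing and $t$ is the only zero of $g_{1k}'$.
\end{itemize}
Each occurs for at most one $\beta$. In both cases $\beta\ge g_{1k}(0)$, so $\ut_1=\ut_k=0$ and $\beta\ge\beta_4$.

The first case requires $h_1=h_2$. In the second, $\Upsilon_{1k}(\cdot\,;\beta\delta)$ has a double zero $s=\beta t$, and is positive elsewhere by Lemma \ref{l:key}. By \eqref{e:scale}, each ray contains at most one vector $\beta\delta$ with this property. That vector determines $s$, then $\beta$ through $M_{1k}=1$, and then $\delta$. By Fubini's theorem, the corresponding fields form a null set. \qed

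\subsection{Proof of Theorem \ref{t:depth}}
Part (1) follows from \eqref{e:star}. Let $E_k(t)$ be the expression in braces in (2). By \eqref{e:Psi}, $E_k=\Psi_{1k}-F(\bu^k)$ on $I_k$, and $E_k(0)=\Psi_k(\ut_k)-F(\bu^k)$. Since $E_k$ increases on $[0,\ut_k]$ and on $[\ot_k,\infty)$, its minimum is $\widehat H_k-F(\bu^k)$. This is (2).

In (3), the first two orderings follow from \eqref{e:Forder}, Lemma \ref{l:low} and \eqref{e:star}. Let $2\le k<l$ and $\delta_k<\delta_l$. The minimum of $E_k$ is attained at some $t<\ot_k$, and there $E_k(t)>E_l(t)$ by \eqref{e:compare}. So $\theta_k>\theta_l$.

If $S_\star=\{1\}$, we must also check that $\theta_1>\theta_2$. This is clear if $H_1=H_2$. Otherwise $H_1=H_\oo$, and
\[
\theta_1=\beta\int_{I_1}(1-M_1)>\beta\int_{I_2}(1-M_2)\ge\theta_2 .
\]

Finally, let $\beta<\beta_4$. If $H_1=H_\oo$, then $\theta_1-\theta_\oo=\beta[F(\bp)-F(\bu^1)]$ has the required sign. Otherwise $H_1=H_2<H_\oo$. By \eqref{e:two}, $\bw^2=\bc_{12}(t)$ is then a gate, so $\beta>\beta_2$. Since $t\in I_1$ and $t>\ut_1$,
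\[
\theta_1/\beta=\Psi_1(t)+J(t+\delta_2)-F(\bu^1)>J(\ut_1)=H_\oo-\Psi_\emptyset(\ut_1)\ge\theta_\oo/\beta.\qquad\qed
\]

\section{Analysis of the Dynamics}

Let $\cM_N=\{\bu_N^l:l\in\cI\}$. Let $\tau_{\cM}$ be its hitting time, and $\tau_z$ the hitting time of a point $z$. Put $\hh_l(x)=\PP_x[r_N(\tau_\cM)=\bu_N^l]$.

\subsection{Rough Estimates}
Every possible jump has rate at least $c/N$, and the total jump rate lies in $[c,C]$. Over distances of order $1/N$, the function $F$ varies by $O(N^{-1}\log N)$. A continuous path in $\{F\le H\}$ can thus be followed by a self-avoiding lattice path on which $\hn\ge N^{-C}e^{-N\beta H}$. By the series law, the capacity between the ends of this path is at least $N^{-C}e^{-N\beta H}$.

\begin{lem}\label{l:rough}
For all $x,z\in\Xi_N$, $T>0$ and $n\in\mathbb N$, we have $\PP_x[\tau_\cM>nN^C]\le e^{-n}$,
\[
\PP_x[\tau_z\le T]\le C(1+T)\frac{\hn(z)}{\hn(x)},\qquad\PP_x[\tau_z\le\tau_\cM]\le N^C\frac{\hn(z)}{\hn(x)}.
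\]
\end{lem}

\begin{proof}
The component of $\{F<F(z)+1/N\}$ containing $z$ contains a local minimum. So the mean time spent at $z\notin\cM_N$ before $\tau_\cM$ is at most $\hn(z)/\capa(z,\cM_N)\le N^C$. Summing over $z$ gives $\EE_x\tau_\cM\le N^C$, and the Markov property gives the first bound. By stationarity, the mean time spent at $z$ up to time $T+1$ is at most $(T+1)\hn(z)/\hn(x)$. This gives the second bound. The third follows from the first two with $n=N^2$.
\end{proof}

To enter or leave a component of $\{F<H\}$, the process must visit a point where $F\ge H-CN^{-1}\log N$. Hence
\begin{equation}\label{e:stay}
\PP_x\big[\,r_N\text{ enters or leaves the component by time }\tau_\cM\big]\le N^Ce^{-N\beta(H-F(x))}.
\end{equation}

\subsection{Invariant Cones}
\begin{lem}\label{l:trap}
Let $\varphi=\max_jf_j-\max_i\tilde f_i$, where $f_j,\tilde f_i$ are finitely many smooth functions. Suppose that $V\cdot\nabla(f_j-\tilde f_i)<0$ at each point of $\Xi$ where $\varphi=0$ and the maxima are attained at $j$ and $i$. If $\varphi(\bc)<0<\varphi(\bu^l)$, then $\hh_l\le e^{-cN}$ in a neighborhood of $\bc$.
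\end{lem}

\begin{proof}
By compactness, there is $\kappa>0$ such that $V\cdot\nabla(f_j-\tilde f_i)\le-\kappa$ whenever $\varphi\le0$, $i$ is maximizing and $f_j-\tilde f_i\ge-\kappa$. Let $\Phi=\min_i\sum_je^{\epsilon N(f_j-\tilde f_i)}$, with $\epsilon$ small and fixed. At a point where $\varphi<0$, choose a maximizing $i$. For large $N$,
\[
\LL\Phi\le\sum_je^{\epsilon N(f_j-\tilde f_i)}\big[\epsilon V\cdot\nabla(f_j-\tilde f_i)+C\epsilon^2+C/N\big]\le Ce^{-\epsilon\kappa N}.
\]
Stop the process when it reaches $\cM_N$ or $\{\varphi\ge0\}$. Since $\Phi\ge1$ on the latter set, we get $\hh_l(x)\le\Phi(x)+Ce^{-\epsilon\kappa N}\EE_x\tau_\cM$.
\end{proof}

For $k\in\cI\setminus\{1\}$ and $\bc\in\Sigma_k$, let $\cT(\bc)=\{\oo\}$ if $k\in S$, $\beta<\beta_4$ and $\bc=\bv^k$. Otherwise let $\cT(\bc)=S_\star\setminus\{k\}$.

\begin{lem}\label{l:dest}
If $l\in\cI\setminus(\cT(\bc)\cup\{k\})$, then $\hh_l\le e^{-cN}$ in a neighborhood of $\bc$.
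\end{lem}

\begin{proof}
By symmetry, we may assume that $\bc$ is $\bv^1$, $\bv^k$ or $\bw^k$. Suppose first that $l\in S\setminus S_\star$, and take $\varphi=x_l-x_1$. Where $x_l=x_1$ we have $\xi_l>\xi_1$, so $V_l<V_1$ by \eqref{e:drift}. Since $\varphi(\bc)<0<\varphi(\bu^l)$, Lemma \ref{l:trap} applies.

In the two remaining cases, $\beta<\beta_4$ and $k\ge2$. Fix $A$ and $t>0$, and put $\bar x=\bc_A(t)$, which need not lie in $\Xi$. The numbers $\bar x_j\xi_j(\bar x)^2$ do not depend on $j$. Let $d_j(x)=\xi_j(\bar x)-\xi_j(x)$, which has the sign of $x_j-\bar x_j$. By \eqref{e:drift},
\[
V\cdot\nabla(d_i-d_j)=\frac\beta2\Big(\sum_n\xi_n^{-1}\Big)G,\qquad G=x_j\xi_j^2-x_i\xi_i^2 .
\]
We claim that
\begin{equation}\label{e:cone}
\text{if }i\in A,\ j\notin A\text{ and }d_i=d_j=d,\text{ then }G\text{ has the sign of }d .
\end{equation}
Regard $G$ as a function of $d$, on the interval where $x_i,x_j\ge0$. Then $G(0)=0$. The difference $\xi_j-\xi_i$ is constant, and it is positive because $\bar x_i>\bar x_j$. At a zero of $G$ we therefore have $x_i\xi_i\ge x_j\xi_j$, and so
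\[
G'(d)=\frac2\beta(\xi_j-\xi_i)+2(x_i\xi_i-x_j\xi_j)>0 .
\]
This proves \eqref{e:cone}.

\emph{Case $\bc=\bw^k$ and $l=\oo$.} Take $A=\{1,k\}$ and $t>\ut_1$ slightly below the parameter of $\bw^k$, so that $M_A(t)<1$. Let $\varphi=\max_{j\notin A}d_j-\max_{i\in A}d_i$. On $\Xi$ we have $\max_jd_j>0$, so \eqref{e:cone} gives the drift condition of Lemma \ref{l:trap}. At $\bw^k$, the numbers $d_1,d_k$ are positive and the others are negative. At $\bp$, both $d_1$ and $d_k$ are negative. Hence $\varphi(\bw^k)<0<\varphi(\bp)$.

\emph{Case $\bc=\bv^k$ and $l\in S_\star\setminus\{k\}$.} By symmetry, let $l=1$. Take $A=\{1\}$ and $t\in(a_1,\ut_1)$, so that $M_1(t)>1$. Let $\varphi=\max_{j\ne1}(-d_j)-(-d_1)$. On $\Xi$ we have $\min_jd_j<0$, so \eqref{e:cone} again gives the drift condition. Clearly $\varphi(\bu^1)>0$. At $\bv^k=\bc_k(\ut_k)$ we have $d_1<0<d_k$. Suppose that $d_j\le d_1$ there for some $j\ne1,k$. Raise $x_j$ until $d_j=d_1$. It stays below $\bar x_j<1/\beta$, where $x_j\xi_j^2$ is increasing. Initially $x_j\xi_j^2=x_1\xi_1^2$, because $\bv^k$ is critical. So we end with $G\ge0$ and $d<0$, contradicting \eqref{e:cone}. Hence $\varphi(\bv^k)<0$.
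\end{proof}

\subsection{Fluxes through the Gates}
For distinct $k,l\in\cI$, let $K(k,l)=\hn(\bu_N^k)\,\LL\hh_l(\bu_N^k)$. If $f$ equals $1$ at $\bu_N^k$ and $0$ on the rest of $\cM_N$, then reversibility gives
\begin{equation}\label{e:flux}
K(k,l)=\sum_x\hn(x)\hh_l(x)\LL f(x).
\end{equation}
Taking $f=\hh_k$ shows that $K$ is symmetric. The sum $\capa_k=\sum_{l\ne k}K(k,l)$ is the capacity between $\bu_N^k$ and the rest of $\cM_N$. The following identities are standard \cite[Chapter 7]{BdH}:
\begin{equation}\label{e:pot}
\PP_{\bu_N^k}[r_N(\tau_k)=\bu_N^l]=\frac{K(k,l)}{\capa_k},\qquad T_N^k=\frac1{\capa_k}\sum_x\hn(x)\hh_k(x).
\end{equation}
The path bound above, and \eqref{e:flux} with $f=\mathbf 1_{\cW_k}$, give
\begin{equation}\label{e:caprough}
N^{-C}\le\capa_ke^{N\beta H_k}\le N^C .
\end{equation}

\begin{lem}\label{l:flux}
Let $k\in\cI\setminus\{1\}$. Then $K(k,l)\le e^{-cN}\capa_k$ for $l\in(\cI\cap S)\setminus(S_\star\cup\{k\})$. If the gates of $\cW_k$ are nondegenerate, then for $\cT=\{\oo\}\cap\cI\setminus\{k\}$ and for $\cT=S_\star\setminus\{k\}$,
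\[
\sum_{l\in\cT}K(k,l)=\frac{\beta e^{-N\beta H_k}}{2\pi N}\Big(\sum_{\bc\in\Sigma_k:\,\cT(\bc)=\cT}\omega(\bc)+o(1)\Big).
\]
\end{lem}

\begin{proof}
Surround the gates by small disjoint open balls $U_\bc$. By Lemma \ref{l:contact}, $\overline{\cW_k}\setminus\Sigma_k$ is open in $\{F\le H_k\}$. So a sufficiently thin neighborhood $O$ of $\overline{\cW_k}$ has the following properties. It contains no other local minimum. Outside the balls, $\overline O\cap\{F\le H_k\}\subset\overline{\cW_k}$, and thus $F\ge H_k+c$ on $\partial O$.

For the first claim, use $f=\mathbf 1_O$ in \eqref{e:flux}. The terms outside the balls are exponentially smaller than $e^{-N\beta H_k}$. By Lemma \ref{l:dest}, so are the terms inside, once the balls are small enough. Now apply \eqref{e:caprough}.

For the second claim, put $n=q-1$ and $L=\log N$. Near a gate $\bc$, use coordinates $z=(z_1,z')\in\mathbb R^n$ given by $x=\bc+N^{-1/2}Pz$. Here $P$ is chosen so that
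\[
\beta P^\dagger\nabla^2F(\bc)P=\operatorname{diag}(-1,1,\dots,1)
\]
and $P^{-1}\mathbb A(\bc)(P^{-1})^\dagger$ is diagonal. The first entry of the latter matrix is then $\lambda=\beta\mu(\bc)$. Near $\bc$, the set $\{F<H_k\}$ has two components, and exactly one of them lies in $\cW_k$. We orient $z_1$ to be positive on that one.

Let $\chi\ge0$ be smooth, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Define $\psi$ by
\[
\psi'(u)=c_N\,\chi(u/L)\,e^{-u^2/2},\qquad\psi(-\infty)=0,\qquad\psi(\infty)=1,
\]
so that $c_N\to(2\pi)^{-1/2}$. Take $f=\psi(z_1)$ on each $U_\bc$, and $f=\mathbf 1_O$ elsewhere. The two definitions agree near $\partial U_\bc\cap\{F\le H_k\}$. So the discontinuities of $f$ lie in $\{F\ge H_k+c\}$, and their contribution to \eqref{e:flux} is negligible. The remaining terms come from points of the balls with $|z_1|\le2L+1$. Those with $|z'|>3L$ satisfy $N\beta(F-H_k)\ge L^2$, and are negligible too.

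For $|z_1|\le2L+1$ and $|z'|\le3L$, we have $N\beta(F-H_k)=\frac12(|z'|^2-z_1^2)+o(1)$. By \eqref{e:sinh}, $DV(\bc)=-\beta\mathbb A(\bc)\nabla^2F(\bc)$. Taylor's formula now gives
\[
N\LL f=\lambda(\psi''+z_1\psi')+O\big(L^4N^{-1/2}e^{-z_1^2/2}\big).
\]
Together with \eqref{e:stirling}, this yields
\[
\hn\,\LL f=\Big(\frac\beta{2\pi N}\Big)^{n/2}\frac{[1+o(1)]e^{-N\beta H_k}}{N\sqrt{c_1\cdots c_q}}\,e^{-|z'|^2/2}\Big[\frac{\lambda c_N}L\chi'\Big(\frac{z_1}L\Big)+O(L^4N^{-1/2})\Big].
\]
The lattice has density $N^{n/2}|\det P|$ in the variable $z$, and $|\det P|^{-2}=\beta^n|\det\nabla^2F(\bc)|$. So the error term and the region $|z'|>L/2$ are negligible.

We are left with $L\le|z_1|\le2L$ and $|z'|\le L/2$, where $N\beta(H_k-F)\ge L^2/4$. If $z_1>0$, then $\hh_k=1-o(1)$ by \eqref{e:stay}. If $z_1<0$, then $\hh_k=o(1)$ by \eqref{e:stay}, and so $\sum_{l\in\cT(\bc)}\hh_l=1-o(1)$ by Lemma \ref{l:dest}. Finally, $\int_{-2L}^{-L}L^{-1}\chi'(u/L)\,du=1$. The Riemann sum therefore shows that $\bc$ contributes $(2\pi N)^{-1}\beta e^{-N\beta H_k}[\omega(\bc)\mathbf 1\{\cT(\bc)=\cT\}+o(1)]$.
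\end{proof}

\subsection{Proofs of the Metastability Results}
\begin{proof}[Proof of Theorem \ref{t:EK}]
By \eqref{e:stay}, $\hn\,|\hh_k-\mathbf 1_{\cW_k}|\le N^Ce^{-N\beta H_k}$. Laplace's method then gives
\[
\sum_x\hn(x)\hh_k(x)=[1+o(1)]\,\beta\nu_ke^{-N\beta F(\bu^k)}.
\]
With \eqref{e:pot} and \eqref{e:caprough}, this proves (2).

Cut the trajectory into cycles, each ending at the first visit to $\cM_N$ after its first jump. They are independent and identically distributed up to the first one that ends away from $\bu_N^k$. By \eqref{e:caprough}, this has probability $\rho_N\in[e^{-CN},e^{-cN}]$ in each cycle. The length $\zeta$ of a cycle has mean at least $c$, and its tail obeys the first bound of Lemma \ref{l:rough}. So the last cycle has polynomial length with probability tending to one, and Chebyshev's inequality gives the law of large numbers for the others. The number of cycles is geometric and independent of $r_N(\tau_k)$. By Wald's identity, $T_N^k=\EE\zeta/\rho_N$. Hence $\tau_k/T_N^k$ is asymptotically exponential and asymptotically independent of $r_N(\tau_k)$.

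Consider two choices of the nearest points $\bu_N^l$. By Lemma \ref{l:rough} and \eqref{e:stay}, with probability tending to one the process passes from one marked point of a well to the other in polynomial time, without leaving the well. So the choice changes the exit law by $o(1)$ and $T_N^k$ by a factor $1+o(1)$. Both are therefore asymptotically invariant under permutations of $S_\star$.

For $k\ne1$, parts (1) and (3) now follow from \eqref{e:pot} and Lemma \ref{l:flux}. Indeed, if $\beta\ge\beta_4$, the first claim of that lemma already shows that the exit is to $S_\star\setminus\{k\}$. If $\beta<\beta_4$, all gates are nondegenerate. The case $k=1$ with $|S_\star|\ge2$ follows by symmetry.

If $k=1$ and $S_\star=\{1\}$, admissibility means that $\beta\le\beta_2$. Then $H_l=F(\bv^l)>H_\oo$ for $l\ge2$ by \eqref{e:two}, and $\Sigma_1=\Sigma_\oo=\{\bv^1\}$. So $K(1,l)\le\capa_l=o(\capa_\oo)$, while $K(1,\oo)=K(\oo,1)=[1+o(1)]\capa_\oo$. This gives (1) and (3) again.
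\end{proof}

\begin{proof}[Proof of Theorem \ref{t:red}]
By Lemma \ref{l:rough} and \eqref{e:stay}, the process first reaches $\cM_N$ at $\bu_N^l$, in polynomial time, with probability tending to one. Let $\mathbf X_N^*(t)$ be the index of the last point of $\cM_N$ visited by time $t$. This is a semi-Markov process.

Consider its holding time at $j$ on the scale $T_N^k$. If $\theta_j>\theta_k$, it tends to infinity by Lemma \ref{l:rough}. If $\theta_j<\theta_k$, it tends to zero by Theorem \ref{t:EK}(2). If $\theta_j=\theta_k$, it becomes exponential with rate $\lim T_N^k/T_N^j$. In the last two cases, the next state is asymptotically independent of it and has law $\pi(j,\cdot)$. The kernel $\pi$ leads to a global minimum within two steps, and global minima belong to $\cI_k$ by Theorem \ref{t:depth}(3). Hence the finite-dimensional marginals of $\mathbf X_N^*(\,\cdot\,T_N^k)$ converge to those of $\mathbf Y^k$. The same is true along times $t_N\to t>0$.

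Let $s_N=e^{\epsilon N}$ with $\epsilon$ small. By Lemma \ref{l:rough}, the following holds with probability tending to one. The process visits $\cM_N$ during $[t_NT_N^k-s_N,\,t_NT_N^k]$, and after first doing so at some $\bu_N^j$, it stays in $\cE_N^j$ for a time $s_N$. On this event, $\mathbf X_N$ and $\mathbf X_N^*$ agree at time $t_NT_N^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mix}]
Let $\mu^l$ be $\mu_N^\beta$ conditioned on $r_N\in\cE_N^l$. We claim that, from any configuration in the support of $\mu^l$, the law at time $s_N$ is within $o(1)$ of $\mu^l$.

Take two configurations with the same magnetization. Match their sites by a spin-preserving bijection that fixes the sites where they agree, flip matched sites together, and repeat. The number of disagreements never increases, and it decreases at rate at least $c/N$ while positive. So the two copies meet in mean time $O(N^2)$. Moreover, the total jump rate is bounded. By uniformization, a polynomial shift of the time $s_N$ thus changes the law by $o(1)$. All the starting points under consideration lead to the magnetization $\bu_N^l$ in polynomial time. Hence their laws at time $s_N$ are within $o(1)$ of one another. Finally, started from $\mu^l$, the law at time $s_N$ is at most $\mu_N^\beta/\mu_N^\beta(r_N\in\cE_N^l)$, and it gives mass $1-o(1)$ to $\{r_N\in\cE_N^l\}$. This proves the claim.

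Apply the claim at time $tT_N^k-s_N$, and use the proof of Theorem \ref{t:red}. From $\cE_N^l$ with $l\in\cI_k$, the law at time $tT_N^k$ is within $o(1)$ of $\sum_j\PP_l[\mathbf Y^k(t)=j]\,\mu^j$. From any other point, the process reaches one of these sets in time $o(T_N^k)$, so its law is close to a mixture of such laws. By Laplace's method, $\mu_N^\beta$ is within $o(1)$ of $\sum_j\varpi(j)\mu^j$. The measures $\mu^j$ have disjoint supports, and the result follows.
\end{proof}

\section{Proof of Lemma \ref{l:key}}\label{s:key}

Define the polynomials
\[
n(p)=p^2(p-2),\qquad \ell(p)=p^2(3p-4)(p-1)^2=n(p)(3p^2-4p+3)+2p^2 .
\]
Let $p_j=y_\pm'(s+\alpha_j)$ be the terms of $\Upsilon_A$. By \eqref{e:ode},
\begin{equation}\label{e:R}
R'=-e^s\sum_jn(p_j),\qquad R''=R'+e^s\sum_j\ell(p_j).
\end{equation}
For $w\ge0$ we have $|n(-w)|=w^2(w+2)=n(w+\frac43)+\frac{32}{27}$. Since $n$ increases on $[\frac43,\infty)$,
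\begin{equation}\label{e:43}
p\ge2\ \text{ and }\ n(p)\ge|n(-w)|\quad\Longrightarrow\quad p>w+\tfrac43 .
\end{equation}

\subsection{An Estimate for the Two Branches}
The first inequality below goes back to Watson \cite{Watson}. We prove both.

\begin{lem}\label{l:pair}
For $s>0$, put $p=y_+'(s)$ and $w=-y_-'(s)$. Then $p<w+\frac43$ and $\ell(p)+\ell(-w)>-8$.
\end{lem}

\begin{proof}
Let $Z=3p-2>1$, $X=3w+2$ and $D=X-Z$. By \eqref{e:ode},
\[
9Z'=-(Z^3-3Z+2),\qquad 9X'=-(X^3-3X-2),\qquad 9D'=4-D(X^2+XZ+Z^2-3).
\]
With $u=\pm\sqrt{2s}$, we have $y_\pm=1+u+\frac{u^2}3+\frac{u^3}{36}-\frac{u^4}{270}+\cdots$. So $D\sim\frac8{45}s$ and $Z^2\sim\frac9{2s}$ as $s\to0$. Since $D'>0$ at every zero of $D$, we get $D>0$. This is the first inequality.

The function $Y=D(Z^2-3)$ tends to $\frac45$ as $s\to0$, and
\[
9Y'=4(Z^2-3)-Y(X^2+XZ+3Z^2-3)-4DZ .
\]
If $Y\ge\frac45$, the right side is at most $4Z^2-12-\frac45(5Z^2-3)<0$. So $Y(s_0)\ge\frac45$ would make $Y$ strictly decreasing on $(0,s_0]$, which contradicts its limit at $0$. Hence $Y<\frac45$ everywhere.

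Put $B(z)=z(z^2-3)(z^2-4)$. Expanding gives
\[
81[\ell(p)+\ell(-w)]=B(Z)-B(X)+2Z^2+2X^2-16 .
\]
If $Z\ge3$, then $D<\frac2{15}$ and $X^2-Z^2<\frac{4(2Z+1)}{5(Z^2-3)}<1$. As $B'$ increases on $[3,\infty)$,
\[
B(X)-B(Z)\le D\,[5X^2(X^2-4)+12]\le5X^2Y+12D<4X^2+2<2X^2+2Z^2+4 .
\]
If $Z<3$, then $X<3+\frac2{15}$, because $X$ and $Z$ both decrease in $s$. So $B(X)<B(4)=624$, while $B(Z)\ge-1$. In both cases $81[\ell(p)+\ell(-w)]>-641>-81\cdot8$.
\end{proof}

\subsection{Proof of Lemma \ref{l:key}}
(1) We have $n(p_j)<0$ for all $j\ne k$. Since $|y_-'|$ decreases, $-p_i\ge-y_-'(s+\alpha_k)>p_k-\frac43$ by Lemma \ref{l:pair}. By \eqref{e:43}, $n(p_k)<|n(p_i)|$. So $R'>0$ by \eqref{e:R}.

(2) Define $\Lambda:[0,\infty)\to[0,\infty)$ by
\[
\Lambda\big(w^2(w+2)\big)=w^2(w+2)(3w^2+4w+3).
\]
Its derivative is $3w^2+4w+3+(6w+4)\frac{w(w+2)}{3w+4}$, which increases with $w$. So $\Lambda$ is convex and increasing, with $\Lambda(0)=0$ and $\Lambda(x)\ge3x$. In particular, it is superadditive. We claim that
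\begin{equation}\label{e:Lam}
\ell(p)\ge\Lambda(n(p))+8\ \text{ if }p\ge2,\qquad\ell(p)\ge-\Lambda(|n(p)|)\ \text{ if }p<0\text{ or }1<p<2 .
\end{equation}
For $p\ge2$, choose $w\geq0$ with $n(p)=|n(-w)|$. Then \eqref{e:43} gives $3p^2-4p>3w^2+4w$, and $2p^2\ge8$. For $p<0$, the claim is immediate from the second formula for $\ell$. For $1<p<2$, we have $\ell(p)+3|n(p)|=p^2[(3p-4)(p-1)^2+3(2-p)]>0$.

Suppose that $R'(s)=0$, and write $n_j=n(p_j)$, so that $\sum_jn_j=0$. By \eqref{e:R}, we must show that $\sum_j\ell(p_j)>0$. Since $q\ge3$, some index lies outside $A$, and $n_j<0$ for such indices. So one or two indices have $p_j\ge2$.

If there is only one, it is $j=1$, and $n_1=\sum_{j\ne1}|n_j|$. Then \eqref{e:Lam} and superadditivity give $\sum_j\ell(p_j)\ge8$.

Otherwise $A=\{1,k\}$, $n_1\ge n_k\ge0$ and $n_1+n_k=\sum_{j\notin A}|n_j|$. Let $i\notin A$ maximize $|n_i|$. If $|n_i|\le n_1$, then $(n_1,n_k,0,\dots,0)$ majorizes $(|n_j|)_{j\notin A}$, padded with zeros. Karamata's inequality and \eqref{e:Lam} give $\sum_j\ell(p_j)\ge16$.

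If $|n_i|>n_1$, then $\sum_{j\notin A\cup\{i\}}|n_j|<n_k$. By \eqref{e:Lam} and superadditivity,
\[
\ell(p_k)+\sum_{j\notin A\cup\{i\}}\ell(p_j)\ge8 .
\]
The function $\ell$ increases on $(-\infty,0)$, and $p_i\ge y_-'(s)$. Hence, by Lemma \ref{l:pair},
\[
\ell(p_1)+\ell(p_i)\ge\ell(y_+'(s))+\ell(y_-'(s))>-8 .
\]
Adding the last two bounds completes the proof. \qed

\end{document}
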